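\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cic}{C^{\infty}_c}
\newcommand{\sph}{{\rm S}^{n-1}}
\newcommand{\Sb}{\overline{S}}

\title{Sharp Hardy-Sobolev inequalities in Euclidean and hyperbolic space from one identity on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the Hardy-Sobolev and Poincar\'e-Hardy-Sobolev inequalities of Barbatis and Tertikas, for a pole in Euclidean space, in hyperbolic space, or on the boundary of a domain. Each inequality follows from the same identity by the choice of one function of one variable. No hypergeometric functions, asymptotic expansions or heat kernels are needed.
\end{abstract}

\section{Introduction}

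Throughout, $n\geq3$, $a=(n-2)/2$ and $2<p\leq 2^*=2n/(n-2)$. Between the inequalities of Hardy and Sobolev lies the family
\begin{equation}\label{lieb}
\int_{\R^n}|\nabla u|^2dx\geq S_{n,p}\Big(\int_{\R^n}|x|^{pa-n}|u|^pdx\Big)^{2/p},\qquad u\in\cic(\R^n).
\end{equation}
Lieb \cite{L} computed the best constant $S_{n,p}$ and showed that it is attained in $\mathcal D^{1,2}(\R^n)$ by the radial function $(1+|x|^{a(p-2)})^{-2/(p-2)}$.

A Sobolev term survives the subtraction of the sharp Hardy term if it carries a logarithmic weight. Put
\[
X(t)=\frac1{1-\ln t}\quad(0<t<e),\qquad \alpha_n=e^{\frac{n-3}{n-2}} .
\]
For $0<\alpha\leq\alpha_n$ and $u\in\cic(B_1)$ one has, with sharp constant,
\begin{equation}\label{ball}
\int_{B_1}\Big(|\nabla u|^2-a^2\frac{u^2}{|x|^2}\Big)dx\geq (n-2)^{-\frac{p+2}{p}}S_{n,p}\Big(\int_{B_1}|x|^{pa-n}X^{\frac{p+2}{2}}(\alpha|x|)\,|u|^pdx\Big)^{2/p}.
\end{equation}
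For $p=2^*$ this was proved in \cite{AFT}, after \cite{FT}. The general case is due to Barbatis and Tertikas \cite{BT}, whose main results are the four theorems below. Our purpose is to prove all four in a simpler way.

Let $\rho$ be the distance from a fixed pole in the hyperbolic space $\Hp^n$. Gradients and the volume $dV$ on $\Hp^n$ refer to the hyperbolic metric.

\begin{theorem}[Hardy-Sobolev inequality]\label{t1}
If $0<\alpha\leq\alpha_n$ and $u\in\cic(\Hp^n)$, then
\begin{multline*}
\int_{\Hp^n}\Big(|\nabla u|^2-\frac{n(n-2)}4u^2-a^2\frac{u^2}{\sinh^2\rho}\Big)dV\\
\geq (n-2)^{-\frac{p+2}{p}}S_{n,p}\Big(\int_{\Hp^n}(\sinh\rho)^{pa-n}X^{\frac{p+2}{2}}\big(\alpha\tanh\tfrac\rho2\big)|u|^pdV\Big)^{2/p}.
\end{multline*}
The constant is sharp for each such $\alpha$.
\end{theorem}

The problem is harder when $n(n-2)/4$ is raised to $(n-1)^2/4$, the bottom of the spectrum. Let $\Sb_{n,p}$ be the best constant in the Poincar\'e-Sobolev inequality
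\begin{equation}\label{ps}
\int_{\Hp^n}\Big(|\nabla u|^2-\frac{(n-1)^2}4u^2\Big)dV\geq\Sb_{n,p}\Big(\int_{\Hp^n}(\sinh\rho)^{pa-n}|u|^pdV\Big)^{2/p},\quad u\in\cic(\Hp^n).
\end{equation}
It is known to be positive \cite{MS,BT}. Let $g$ and $h$ solve
\begin{equation}\label{gh}
g''=-\frac{g}{4\sinh^2t},\qquad h''=\frac{(n-1)(n-3)}{4\sinh^2t}\,h,\qquad g(+\infty)=h(+\infty)=1,
\end{equation}
on $(0,\infty)$, and define $R=R(t)$ and $Y$ by
\begin{equation}\label{RY}
\int_0^{R}\frac{dr}{h(r)^2}=\int_0^t\frac{dr}{g(r)^2},\qquad Y(t)=(n-2)\frac{h(R)^2\sinh t}{g(t)^2\sinh R}.
\end{equation}
Lemma \ref{ode} shows that these definitions make sense.

\begin{theorem}[Poincar\'e-Hardy-Sobolev inequality I]\label{t2}
Every $u\in\cic(\Hp^n)$ satisfies
\begin{multline}\label{phs}
\int_{\Hp^n}\Big(|\nabla u|^2-\frac{(n-1)^2}4u^2-a^2\frac{u^2}{\sinh^2\rho}\Big)dV\\
\geq (n-2)^{-\frac{p+2}{p}}\Sb_{n,p}\Big(\int_{\Hp^n}(\sinh\rho)^{pa-n}Y^{\frac{p+2}{2}}(\rho)|u|^pdV\Big)^{2/p},
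\end{multline}
and the constant is sharp.
\end{theorem}

\begin{theorem}[Poincar\'e-Hardy-Sobolev inequality II]\label{t3}
Let $0<\alpha\leq e^{-12}$. Inequality \eqref{phs} remains true with $X(\alpha\tanh\frac\rho2)$ in place of $Y(\rho)$. If $n=3$, then $\Sb_{3,p}=S_{3,p}$ and this constant is sharp for each such $\alpha$.
\end{theorem}

This combines Theorems 3, 12 and 14 of \cite{BT}. There the threshold for $\alpha$ is unspecified and may depend on $n$.

The last result concerns a pole on the boundary, a setting studied in \cite{BFT}. For $0\leq\gamma<n/2$ let $S^*_{n,p,\gamma}$ be the best constant in
\begin{equation}\label{half}
\int_{\R^n_+}\Big(|\nabla u|^2-\gamma(n-\gamma)\frac{u^2}{|x|^2}\Big)dx\geq S^*_{n,p,\gamma}\Big(\int_{\R^n_+}|x|^{pa-n}|u|^pdx\Big)^{2/p},\quad u\in\cic(\R^n_+).
\end{equation}

\begin{theorem}[Boundary singularity]\label{t4}
Let $\Omega\subset\R^n$ be a bounded domain with $0\in\partial\Omega$ that does not meet the ball $B_L(-Le_n)$. Put $D=\sup_\Omega|x|$, $J(x)=|x+2Le_n|/(2L)$ and $c=2+(n-2\gamma)^{-1}$. If $L\geq8cn^2D$ and $0<\alpha\leq e^{-c-1}$, then for all $u\in\cic(\Omega)$,
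\begin{multline*}
\int_\Omega\Big(|\nabla u|^2-\frac{n^2}4\frac{u^2}{|x|^2}\Big)dx\\
\geq(n-2\gamma)^{-\frac{p+2}{p}}S^*_{n,p,\gamma}\Big(\int_\Omega(|x|J)^{pa-n}X^{\frac{p+2}{2}}\big(\alpha|x|/D\big)|u|^pdx\Big)^{2/p}.
\end{multline*}
\end{theorem}

This is Theorem 17 of \cite{BT}, and for $p=2^*$ it is their Theorem 4.

We move each problem to a cylinder and stretch the axis $s$ by $d\sigma=ds/y(s)$. If $y\geq1$, the angular energy does not increase, the $L^p$ norm acquires the weight $y^{-(p+2)/2}$, and the potential changes by an explicit formula. The four theorems correspond, in order, to
\[
y=\frac{n-2}{X},\qquad \frac{n-2}{Y},\qquad (n-2)(13+\ln\cosh s),\qquad (n-2\gamma)(s+c-e^{-s/2}).
\]
The main saving is that the new potential only has to \emph{dominate} that of a known inequality, so $y$ can be an elementary function. In \cite{BT}, Theorem \ref{t3} is derived from Theorem \ref{t2} by expanding hypergeometric functions, separately for $n=3$, $n=4$ and $n\geq5$. Here it needs only a bound on $\ln\cosh s$. In the same way, Theorem \ref{t4} needs no auxiliary improved Hardy inequality. For Theorem \ref{t2}, a Wronskian replaces the three lemmas of \cite{BT} on hypergeometric functions. Besides \eqref{lieb}, the only substantial result we quote is the P\'olya-Szeg\H{o} inequality on $\Hp^n$. Both are also used in \cite{BT}.

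The stretching is the classical Liouville transformation \cite[Chapter 6]{O}. The related Ermakov-Pinney equation was applied to Hardy weights in \cite{PV}. For Theorem \ref{t1} it amounts to the substitution of \cite{AFT,Z,BT}; see \cite{S} for a survey of such substitutions. The function $R$, the use of the monotonicity of $g$ and $h$, and the use of rearrangement for sharpness come from \cite{BT}. Flattening the exterior ball conformally comes from \cite{BFT,BT}.

Section \ref{s2} contains the basic lemma and the proof of \eqref{ball}. Theorems \ref{t1}--\ref{t3} are proved in Section \ref{s3}, and Theorem \ref{t4} in Section \ref{s4}.

\section{Hardy-Sobolev inequalities on the cylinder and on Euclidean space}\label{s2}

Let $\Sigma$ be the sphere $\sph$ or, in Section \ref{s4} only, the hemisphere $\sph_+$. Let $\mu$ be its first Dirichlet eigenvalue, so $\mu=0$ or $\mu=n-1$ respectively. For $w=w(s,\omega)$ on a cylinder over $\Sigma$ and a potential $V=V(s)$, put
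\[
E_V[w]=\int\big(w_s^2+|\nabla_\omega w|^2-\mu w^2+Vw^2\big).
\]
Integrals over a cylinder, and the norm $\|\cdot\|_p$, refer to the product measure. We call $w$ radial if it does not depend on $\omega$.

\begin{lemma}\label{key}
Let $y>0$ and $V$ be smooth on $(0,\infty)$. Let $\sigma$ be a primitive of $1/y$, with range $I$, and set
\[
w(s,\omega)=\sqrt{y(s)}\,W(\sigma(s),\omega),\qquad \widetilde V(\sigma(s))=y^2V+\tfrac14(y')^2-\tfrac12yy''.
\]
Then
\begin{equation}\label{point}
y^{3/2}(-w_{ss}+Vw)=-W_{\sigma\sigma}+\widetilde VW .
\end{equation}
If $y\geq1$ and $E_{\widetilde V}[W]\geq S\|W\|_p^2$ for all $W\in\cic(I\times\Sigma)$, then
\begin{equation}\label{concl}
E_V[w]\geq S\Big(\int y^{-\frac{p+2}{2}}|w|^p\Big)^{2/p},\qquad w\in\cic((0,\infty)\times\Sigma).
\end{equation}
If moreover $\Sigma=\sph$ and $S$ is sharp among radial $W$, then it is sharp in \eqref{concl}.
\end{lemma}

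\begin{proof}
With $q=\sqrt y$ we have $w_s=q'W+W_\sigma/q$ and $w_{ss}=q''W+W_{\sigma\sigma}/q^3$. Since $q^3q''=\frac12yy''-\frac14(y')^2$, this gives \eqref{point}. Multiply \eqref{point} by $W\,d\sigma=y^{-3/2}w\,ds$, integrate, and add the angular terms. This gives the first of the identities
\[
E_V[w]=E_{\widetilde V}[W]+\int(y^2-1)\big(|\nabla_\omega W|^2-\mu W^2\big),\qquad \int y^{-\frac{p+2}{2}}|w|^p=\int|W|^p ,
\]
and the second is immediate from $ds=y\,d\sigma$. The integral containing $y^2-1$ is nonnegative by the definition of $\mu$. It vanishes when $\Sigma=\sph$ and $W$ is radial.
\end{proof}

To reach the cylinder, write the metric as $m(s)^2(ds^2+d\omega^2)$ and put $u=m^{-a}w$. The volume element is $dV=m^n\,ds\,d\omega$, and one integration by parts gives
\begin{equation}\label{conf}
\begin{gathered}
\int|\nabla u|^2dV=E_{\mu+(m^a)''/m^a}[w],\\
\int \frac{u^2}{m^2}\,dV=\int w^2,\qquad\int m^{pa-n}|u|^pdV=\int|w|^p .
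\end{gathered}
\end{equation}
For an interior pole it suffices to treat functions that vanish near the pole. Indeed, cutting off near a point converges in $H^1$ because $n\geq3$. The left sides of our inequalities then converge by Hardy's inequality, and Fatou's lemma applies to the right sides.

\begin{proof}[Proof of \eqref{ball}]
In $\R^n$ we have $m=|x|=e^{-s}$, so \eqref{lieb} reads $E_{a^2}[W]\geq S_{n,p}\|W\|_p^2$. Truncating and translating Lieb's extremal shows that $S_{n,p}$ is sharp among radial $W$ compactly supported in any given half-cylinder. Apply Lemma \ref{key} with $V=0$ and
\[
y=(n-2)(s+1-\ln\alpha)=\frac{n-2}{X(\alpha e^{-s})}.
\]
Here $y\geq1$ because $\alpha\leq\alpha_n$, the interval $I$ is a half-line, and $\widetilde V=a^2$. Hence, with sharp constant,
\begin{equation}\label{model}
E_0[w]\geq(n-2)^{-\frac{p+2}{p}}S_{n,p}\Big(\int X^{\frac{p+2}{2}}(\alpha e^{-s})|w|^p\Big)^{2/p},\quad w\in\cic((0,\infty)\times\sph).
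\end{equation}
By \eqref{conf} this is \eqref{ball}.
\end{proof}

\section{Inequalities on hyperbolic space}\label{s3}

\subsection{The Hardy-Sobolev inequality}

The map $\iota(t)=-\ln\tanh(t/2)$ is a decreasing involution of $(0,\infty)$, and $\sinh\iota(t)=1/\sinh t=-\iota'(t)$. In the variable $s=\iota(\rho)$, the metric $d\rho^2+\sinh^2\!\rho\,d\omega^2$ has the form considered above, with
\[
m=\sinh\rho=\frac1{\sinh s},\qquad\frac{(m^a)''}{m^a}=a^2+\frac{n(n-2)}4\,m^2 .
\]
Since $\int u^2dV=\int m^2w^2$, formula \eqref{conf} yields
\begin{equation}\label{hyp}
\int_{\Hp^n}\Big(|\nabla u|^2-\frac{n(n-2)}4u^2\Big)dV=E_{a^2}[w].
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{conf} and \eqref{hyp} the left side is $E_0[w]$, and $\tanh(\rho/2)=e^{-s}$. So the theorem, including sharpness, is \eqref{model}.
\end{proof}

\subsection{Poincar\'e-Hardy-Sobolev inequalities}

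For $b\geq0$ put
\[
V_b(s)=b^2-\frac1{4\sinh^2s}.
\]
As $(n-1)^2/4=n(n-2)/4+1/4$, the left side of \eqref{phs} is $E_{V_0}[w]$, while \eqref{ps} reads
\begin{equation}\label{pscyl}
E_{V_a}[W]\geq\Sb_{n,p}\|W\|_p^2,\qquad W\in\cic((0,\infty)\times\sph).
\end{equation}

\emph{The constant in \eqref{pscyl} is sharp among radial functions.} To see this, let $u\in\cic(\Hp^n)$ and let $u^*$ be the symmetric decreasing rearrangement of $|u|$ about the pole. It is Lipschitz and compactly supported, has the same $L^2$ norm as $u$, and satisfies the P\'olya-Szeg\H{o} inequality $\int|\nabla u^*|^2dV\leq\int|\nabla u|^2dV$ \cite[Chapter 7]{B}. The weight $(\sinh\rho)^{pa-n}$ is nonincreasing, so by the Hardy-Littlewood inequality rearrangement does not decrease the right side of \eqref{ps}. It remains to approximate $u^*$ in $H^1$ by smooth radial functions compactly supported away from the pole, and to use Fatou's lemma.

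\begin{lemma}\label{ode}
Each problem in \eqref{gh} has exactly one solution. The function $g$ is nondecreasing and $h$ is nonincreasing. Moreover $0<g\leq1\leq h$ and $\int_0^1g^{-2}dt<\infty$.
\end{lemma}

\begin{proof}
The problem $f''=\kappa f/\sinh^2t$, $f(+\infty)=1$, is equivalent to
\[
f(t)=1+\kappa\int_t^\infty\frac{(r-t)f(r)}{\sinh^2r}\,dr
\]
with $f$ bounded near infinity. For large $T$ the right side is a contraction on $L^\infty(T,\infty)$. So there is a unique solution, it extends to $(0,\infty)$ by linearity, and $f'$ decays exponentially.

On the largest half-line where $h>0$, the function $h$ is convex, hence nonincreasing and at least $1$. That half-line is therefore $(0,\infty)$.

Let $(t_0,\infty)$ be the largest half-line where $g>0$. There $g$ is concave, hence nondecreasing and at most $1$. The Wronskian $Z=g/(2\sqrt t)-\sqrt t\,g'$ satisfies
\[
Z'=\frac{\sqrt t\,g}{4}\Big(\frac1{\sinh^2t}-\frac1{t^2}\Big)<0,\qquad Z(+\infty)=0,\qquad\Big(\frac{\sqrt t}{g}\Big)'=\frac Z{g^2}.
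\]
Thus $Z>0$ and $\sqrt t/g$ is increasing. It cannot blow up as $t\downarrow t_0$, so $t_0=0$. Finally, $Z(1)\int_0^1g^{-2}dt\leq\int_0^1Zg^{-2}dt\leq1/g(1)$.
\end{proof}

In particular, \eqref{RY} defines an increasing diffeomorphism $R$ of $(0,\infty)$.

\begin{proof}[Proof of Theorem \ref{t2}]
Put $s=\iota(t)$ and $\sigma=\iota(R(t))$. Since $R'=h(R)^2/g(t)^2$, the map $s\mapsto\sigma$ is a diffeomorphism of $(0,\infty)$ with
\[
y:=\frac{ds}{d\sigma}=\frac{\sinh R}{R'\sinh t}=\frac{n-2}{Y(t)} .
\]
By Lemma \ref{ode}, $R'$ is nonincreasing and at least $1$. So $R\geq t$ and $R'\leq R/t\leq\sinh R/\sinh t$, which says that $y\geq1$.

We now identify $\widetilde V_0$. First use \eqref{point} with the auxiliary factor $\sinh s$, whose reciprocal has primitive $-t$. It turns $V_b$ into $(b^2-\frac14)/\sinh^2t$. For $b=0$ and $b=a$ these are the potentials in \eqref{gh}. Hence
\[
\phi(s)=\frac{g(t)}{\sqrt{\sinh t}},\qquad\psi(\sigma)=\frac{h(R)}{\sqrt{\sinh R}}
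\]
are positive solutions of $\phi''=V_0\phi$ and $\psi''=V_a\psi$. By \eqref{RY} we have $\phi=\sqrt y\,\psi$. So \eqref{point}, now with the factor $y$, gives $\psi''=\widetilde V_0\psi$, and therefore $\widetilde V_0=V_a$. Lemma \ref{key} and \eqref{pscyl} give \eqref{phs} together with its sharpness.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{t3}]
Let $k=n-2$, $\ell=\ln\cosh s$ and $z=13+\ell$. Take $y=kz$ and $\sigma=\int_0^sdr/y(r)$. Then $I=(0,\infty)$ and
\[
1\leq y\leq k(13+s)\leq \frac{k}{X(\alpha e^{-s})}.
\]
By Lemma \ref{key} and \eqref{pscyl}, it suffices to check that $\widetilde V_0\geq V_a$. From $z'=\tanh s$ and $z''=\cosh^{-2}s$ we get
\[
\widetilde V_0(\sigma)=a^2-\frac{k^2}{4\sinh^2s}\big(z^2+(1+2z)\tanh^2s\big).
\]
Since $0\leq\ell\leq\min(s,s^2/2)$ and $\tanh s\leq\min(s,1)$,
\begin{align*}
z^2+(1+2z)\tanh^2s&=169+26\ell+\ell^2+(27+2\ell)\tanh^2s\\
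&\leq169+42s^2\leq169\cosh^2(s/2).
\end{align*}
Also $\sigma\leq s/(13k)$, so the convexity of $\sinh$ gives $13k\sinh\sigma\leq2\sinh(s/2)$. Consequently
\[
\widetilde V_0(\sigma)\geq a^2-\frac{(13k)^2}{16\sinh^2(s/2)}\geq a^2-\frac1{4\sinh^2\sigma}=V_a(\sigma).\qedhere
\]
\end{proof}

\subsection{The constant in dimension three}

The equality $\Sb_{3,6}=S_{3,6}$ is the theorem of Benguria, Frank and Loss \cite{BFL}. Their heat kernel and duality argument was extended to all $p$ in \cite{BT}. We instead combine rearrangement with a change of function, as was done for the critical exponent in \cite{DGLL}.

\begin{proof}[End of the proof of Theorem \ref{t3}]
Let $n=3$ and $f\in\cic(0,\infty)$. Put $u=f(\rho)/\sinh\rho$ on $\Hp^3$ and $U=f(|x|)/|x|$ on $\R^3$. Integration by parts gives
\[
\int_{\Hp^3}(|\nabla u|^2-u^2)\,dV=4\pi\int_0^\infty(f')^2dr=\int_{\R^3}|\nabla U|^2dx,
\]
and $\sinh r\geq r$ gives
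\[
\int_{\Hp^3}(\sinh\rho)^{\frac p2-3}|u|^pdV=4\pi\int_0^\infty\frac{|f|^p\,dr}{(\sinh r)^{\frac{p+2}2}}\leq\int_{\R^3}|x|^{\frac p2-3}|U|^pdx .
\]
Radial functions determine $\Sb_{3,p}$, so \eqref{lieb} implies $\Sb_{3,p}\geq S_{3,p}$.

Let $C$ be the best constant in the inequality of Theorem \ref{t3}. We have proved that $C\geq\Sb_{3,p}$. Since $E_{V_0}\leq E_0$, the sharpness of \eqref{model} gives $C\leq S_{3,p}$. Thus $C=\Sb_{3,p}=S_{3,p}$.
\end{proof}

\section{A point singularity on the boundary}\label{s4}

Now $\Sigma=\sph_+$ and $\mu+a^2=n^2/4$. Put $k=n-2\gamma$, so that $n^2/4-\gamma(n-\gamma)=k^2/4$. By \eqref{conf}, inequality \eqref{half} reads
\begin{equation}\label{halfcyl}
E_{k^2/4}[W]\geq S^*_{n,p,\gamma}\|W\|_p^2,\qquad W\in\cic(\R\times\sph_+).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t4}]
The map $\xi=2Le_n-J^{-2}(x+2Le_n)$ is an inversion followed by an isometry. It satisfies
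\[
|d\xi|=\frac{|dx|}{J^2},\qquad|\xi|=\frac{|x|}{J},\qquad\xi_n=\frac{|x+Le_n|^2-L^2}{2LJ^2},
\]
so it sends $\Omega$ into $\R^n_+$. The Kelvin transform $U(\xi)=J^{n-2}u(x)$ preserves the Dirichlet integral. Writing $\xi=2De^{-s}\omega$ and $w=|\xi|^aU$, we obtain from \eqref{conf}
\begin{gather*}
\int_\Omega\Big(|\nabla u|^2-\frac{n^2}4\frac{u^2}{|x|^2}\Big)dx=E_0[w]-\frac{n^2}4\int(J^2-1)w^2,\\
\int_\Omega F\,(|x|J)^{pa-n}|u|^pdx=\int F\,|w|^p\quad\text{for any weight }F\geq0 .
\end{gather*}
In $\Omega$ we have $|J-1|\leq|x|/(2L)\leq\frac12$ and $|x|/D=2Je^{-s}$. Hence $e^{-s}\leq|x|/D\leq3e^{-s}$. In particular $s>0$, and
\[
\frac{n^2}4(J^2-1)\leq\frac{n^2}4\cdot\frac52\cdot\frac{3De^{-s}}{2L}\leq\frac{e^{-s}}{8c}.
\]
So the left side in the theorem is at least $E_V[w]$, where $V=-e^{-s}/(8c)$.

Take $y=kz$ with $z=s+c-e^{-s/2}$. Then $y\geq k(c-1)\geq1$ and $z'\geq1$. Also $z\leq s+c\leq ce^{s/2}$, because $c\geq2$. Therefore
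\[
\widetilde V=\frac{k^2}4\Big((z')^2+\frac{ze^{-s/2}}2\Big(1-\frac{ze^{-s/2}}c\Big)\Big)\geq\frac{k^2}4 .
\]
Lemma \ref{key} and \eqref{halfcyl} give \eqref{concl} with $S=S^*_{n,p,\gamma}$. The theorem follows, since
\[
\frac yk\leq s+c\leq\ln\frac D{|x|}+\ln3+c\leq\frac1{X(\alpha|x|/D)}.\qedhere
\]
\end{proof}

\end{document}
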